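\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\PerfMatch}{\mathrm{PerfMatch}}
\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\Swap}{\mathrm{Swap}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{{\bf Fewer than $2^k$ Matchgates Simulate $k$ Crossings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A crossing of two wires is not a matchgate, but it is a sum of two
matchgates. Hence $k$ crossings are a sum of $2^k$ matchgates.
We show that this expansion is exponentially far from optimal.
For an absolute constant $\delta>0$ we prove the following.
(1) The $k$-th tensor power of the arity 4 equality signature is a sum of
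$O((2-\delta)^k)$ matchgate signatures. Equivalently, $k$ copies of the
matchgate magic state have fermionic Gaussian rank $O((2-\delta)^k)$,
although their Gaussian extent is $2^k$.
(2) The same bound holds for any $k$ signatures of arity 4 that obey the
Parity Condition.
(3) The perfect matchings of a graph of size $n$ drawn with $k$ crossings can be
counted in time $(2-\delta)^k n^{O(1)}$.
(4) An amplitude of a matchgate circuit with $k$ swap or controlled-phase
gates can be computed exactly within the same bound on arithmetic operations.
The constant $\delta$ that we obtain is extremely small.
\end{abstract}

\section{Introduction}
Valiant's matchgates~\cite{valiant02a,valiant08} turn Kasteleyn's algorithm
for planar perfect matchings~\cite{kasteleyn67} into a general method of
computation. They simulate a fragment of quantum computation in polynomial
time, and they are the basis of holographic algorithms.
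The power of a single matchgate is well understood.
Cai and Gorenstein~\cite{caigorenstein} gave a complete proof that a vector is
a matchgate signature exactly when it satisfies the Matchgate Identities (MGI).
Cai and Fu~\cite{caifu} later showed that matchgates account for every
Boolean \#CSP that is hard in general and tractable in the plane.

The limit of the method can be seen in one sign.
The crossover gadget of~\cite{caigorenstein} carries two wires across each
other, but it contributes a factor $-1$ when both wires are occupied.
A true crossing has no such factor, and it violates MGI.
True crossings make the counting of perfect matchings \#P-hard. As swap gates
they make matchgate circuits universal for quantum
computation~\cite{jozsamiyake}. So it is basic to ask what $k$ of them cost.

There is a standard way to pay. Write the offending gates as a sum of
matchgates, and run Kasteleyn's algorithm once for each summand.
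Curticapean and Xia~\cite{curticapeanxia} developed such sums as a tool for
counting problems. We call the least number of summands the
\emph{matchgate rank}. In quantum information it is called the
\emph{fermionic Gaussian rank}. A crossing is equivalent, under matchgate
operations, to the arity 4 equality signature $M$, also known as the magic state
$|0000\rangle+|1111\rangle$. Since $M$ has rank 2, the rank of $M^{\otimes k}$
is at most $2^k$.

To our knowledge no better upper bound was known, and there was some reason to
think that none exists. Cudby and Strelchuk~\cite{cudbystrelchuk} searched
numerically for shorter sums with $k=2$ and $k=3$ and found none.
The Gaussian extent, a convex analogue of the rank, governs the
approximate simulation algorithms of~\cite{diaskoenig,rok}, and for $k$ copies
of the magic state it is exactly $2^k$~\cite{rs24}.
Recently Reardon-Smith~\cite{rs26} and Wei, Wu, Liu and Liu~\cite{wwll}
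proved that the rank grows exponentially.
These results left open whether the base of the exponential is 2.

In this paper we prove that the base is less than 2.
Thus the exact rank of $M^{\otimes k}$ is exponentially smaller than its extent.
We derive algorithms with cost $(2-\delta)^k n^{O(1)}$ for perfect matchings
with $k$ crossings, and for matchgate circuits with $k$ additional two-qubit
gates that preserve parity.
We do not determine the true base, and our $\delta$ is much too small to be of
practical use.

The heart of the paper is Theorem~\ref{thm:pair}.
A Hamming code divides the $2^k$ terms of $M^{\otimes k}$ into groups, each
consisting of one term and a diagonal tensor with four legs.
So it suffices to compute diagonal tensors at a cost below their size.
We do this for two diagonal tensors together, a small one and a very large one.
The large one is expanded in characters, and the small one is attached to the
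same characters at no extra charge. This creates unwanted terms, in which
a certain sum of indices is a short nonzero vector instead of zero.
A quadratic polynomial in that sum removes them.
Each monomial of the polynomial misses some leg, and this remains true, outside
a thin set, when the carries of modular addition are taken into account.
Hence the correction is made of tensors with one leg fewer.
Tensors with two legs have bounded cost, because a quadratic form is the
derivative of a matchgate. We pass from two legs to three, and from three to four.

Several ideas here have precedents. Gains from computing two tensors together
are familiar from matrix multiplication~\cite{coppersmithwinograd}, as are
asymptotic rank and interpolation~\cite{bini,strassen}.
The splitting of a low-degree polynomial in a sum of variables is in the spirit
of Croot, Lev and Pach~\cite{clp}. The sum-of-squares formulas of
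Hrube\v{s}~\cite{hrubes} suggested that different pairings of the same legs can
cancel to advantage. The proofs do not depend on these works.

Section~\ref{sec:prelim} gives the definitions and states the main theorem.
Section~\ref{sec:rules} collects the rules for calculating with asymptotic rank.
In Section~\ref{sec:diagonal} we bound the rank of diagonal tensors and
prove the main theorem.
Section~\ref{sec:algorithms} treats crossings and other gates of arity 4.
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matchgates and signatures}
A \emph{signature} of arity $n$ is a vector $\Gamma=(\Gamma^\alpha)$ over $\C$,
indexed by $\alpha\in\{0,1\}^n$.
A \emph{matchgate} is a weighted plane graph $G$ with $n$ external nodes,
listed clockwise on the outer face. Its signature has entries
$\PerfMatch(G^\alpha)$. Here $G^\alpha$ is obtained by deleting the external
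nodes marked 1 in $\alpha$, and $\PerfMatch$ is the sum over perfect matchings
of the product of edge weights.
A signature obeys the \emph{Parity Condition} if its nonzero entries all have
even Hamming weight, or all have odd Hamming weight.
We \emph{flip} a set of bits by replacing $\alpha$ with $\alpha\oplus\beta$ in the
index, for a fixed $\beta$.
The tensor product is $(\Gamma\otimes\Delta)^{\alpha\beta}=\Gamma^\alpha\Delta^\beta$.
We write $\ind{\cdot}$ for the indicator of a condition, and $e_j$ for the
$j$-th unit vector.

\paragraph{Matchgate Identities}
For a skew-symmetric matrix $A$, let $A[\alpha]$ be the principal submatrix on
the positions marked 1 in $\alpha$. We use the following characterization.

\begin{theorem}[{\cite[Sections 3--5]{caigorenstein}}]\label{thm:mgi}
For a signature $\Gamma$ of arity $n$ the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the signature of a matchgate.
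\item For all $\alpha,\beta\in\{0,1\}^n$, differing exactly in positions
$p_1<\dots<p_l$,
\[
\sum_{i=1}^l(-1)^i\,\Gamma^{\alpha\oplus e_{p_i}}\Gamma^{\beta\oplus e_{p_i}}=0 .
\]
\item There are $c\in\C$, $\beta\in\{0,1\}^n$ and a skew-symmetric $A$ such that
$\Gamma^{\alpha\oplus\beta}=c\,\Pf(A[\alpha])$ for all $\alpha$.
\end{enumerate}
In this case a matchgate with $O(n^4)$ nodes can be constructed from the entries
of $\Gamma$ by field operations.
\end{theorem}

\paragraph{Signature grids}
A \emph{planar signature grid} is a plane graph in which each vertex $v$ carries a
signature $\Gamma_v$, whose bits are the edges at $v$ in clockwise order.
Its value is
\[
\Holant=\sum_{\sigma:E\to\{0,1\}}\ \prod_v\Gamma_v^{\sigma|_v}.
\]
Suppose each $\Gamma_v$ is given by a matchgate. Joining external nodes along the
edges of the grid gives a plane graph whose $\PerfMatch$ equals
$\Holant$~\cite{valiant08}, and Kasteleyn's algorithm computes it with
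polynomially many arithmetic operations.
For the same reason, joining matchgates in a planar fashion produces a matchgate.

\paragraph{Three signatures of arity 4}
The equality signature $M$ is 1 on $0000$ and $1111$, and 0 elsewhere.
The true crossing $\Swap$ is 1 on $0000$, $0101$, $1010$ and $1111$, and 0
elsewhere. The crossover $X$ agrees with $\Swap$ except that $X^{1111}=-1$.
Of the three, only $X$ is a matchgate signature.

\paragraph{Matchgate rank}
\begin{definition}
The \emph{matchgate rank} $\chi(\Gamma)$ is the least number of matchgate
signatures whose sum is $\Gamma$. The \emph{asymptotic rank} is
$R(\Gamma)=\lim_{n\to\infty}\chi(\Gamma^{\otimes n})^{1/n}$.
\end{definition}
Matchgate signatures are closed under scalar multiples and tensor products.
So $\chi(\Gamma\otimes\Delta)\le\chi(\Gamma)\chi(\Delta)$, and the limit exists.
Nonzero matchgate signatures are the pure fermionic Gaussian states, up to
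normalization, so $\chi$ is the Gaussian rank of~\cite{cudbystrelchuk}.
We can now state the main theorem.

\begin{theorem}\label{thm:main}
$R(M)<2$. Thus there is a constant $\delta>0$ with
$\chi(M^{\otimes k})=O((2-\delta)^k)$.
\end{theorem}

\section{Rules for the Asymptotic Rank}\label{sec:rules}

\paragraph{Anticommuting variables}
Let $\theta_1,\dots,\theta_n$ satisfy $\theta_i\theta_j=-\theta_j\theta_i$.
We identify a signature $\Gamma$ with the polynomial
$\sum_\alpha\Gamma^\alpha\theta^\alpha$, where $\theta^\alpha$ is the product, in
increasing order, of the variables marked 1 in $\alpha$.
The tensor product becomes multiplication of polynomials in disjoint variables,
and $M=1+\theta_1\theta_2\theta_3\theta_4$.
If $\omega=\sum_{i<j}A_{ij}\theta_i\theta_j$ is a quadratic form, then
$e^\omega=\sum_\alpha\Pf(A[\alpha])\theta^\alpha$.
The next theorem is classical~\cite{chevalley,bravyi}. We derive it from
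Theorem~\ref{thm:mgi} so that the sign conventions are fixed.

\begin{theorem}\label{thm:gauss}
The matchgate signatures are exactly the polynomials
\begin{equation}\label{eq:gauss}
c\,\ell_1\cdots\ell_p\,e^{\omega},
\end{equation}
where $c\in\C$, $p\ge0$, the $\ell_i$ are linear forms and $\omega$ is a
quadratic form.
\end{theorem}
\begin{proof}
Take new variables $\eta_1,\dots,\eta_p$ and put them first. By
Theorem~\ref{thm:mgi}, $c\exp(\omega+\sum_i\eta_i\ell_i)$ is a matchgate signature.
Deleting the first $p$ external nodes extracts the coefficient of
$\eta_1\cdots\eta_p$, which is (\ref{eq:gauss}) up to sign.

For the converse, Theorem~\ref{thm:mgi} shows that it is enough to prove that the
form (\ref{eq:gauss}) is preserved when one bit $i$ is flipped.
Let $\partial_i$ be the left derivative in $\theta_i$. Then
\[
(\theta_i+\partial_i)\,\theta^\alpha=(-1)^{\alpha_1+\dots+\alpha_{i-1}}\,\theta^{\alpha\oplus e_i}.
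\]
The sign is undone by substituting $-\theta_j$ for $\theta_j$ for all $j<i$,
which preserves the form (\ref{eq:gauss}).
Put $L=c\,\ell_1\cdots\ell_p$ and $\lambda=\theta_i+\partial_i\omega$. Then
\[
(\theta_i+\partial_i)(Le^\omega)=(\partial_iL+\lambda L)\,e^\omega .
\]
If $\partial_iL=0$, this has the required form. Otherwise row operations on the
$\ell_j$ give $L=\ell L'$, where $\ell$ is linear with $\partial_i\ell=1$, and $L'$
is a scalar times a product of linear forms not involving $\theta_i$.
The result is then $(1+\lambda\ell)L'e^\omega=L'e^{\omega+\lambda\ell}$.
\end{proof}

A \emph{linear substitution} replaces each variable by a linear form, possibly in
other variables. Renaming the variables is a special case.
By Theorem~\ref{thm:gauss}, linear substitutions take matchgate signatures to
matchgate signatures.

\begin{theorem}\label{thm:rules}
Let $F$ and $G$ obey the Parity Condition.
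\begin{enumerate}
\item Scalar multiples, bit flips and linear substitutions do not increase $R$.
\item $R(F\otimes G)\le R(F)R(G)$, and $R(F^{\otimes j})=R(F)^j$.
\item $R(F+G)\le R(F)+R(G)$.
\item $R(F)\le1$ if $F$ is a constant or a linear form, and $R(F)\le2$ if $F$ is a
quadratic form.
\end{enumerate}
\end{theorem}
\begin{proof}
For part 1, apply the operation to each tensor factor of $F^{\otimes n}$. This is
an operation of the same kind, and it preserves matchgate signatures.

Copies of $F$ and $G$ in disjoint variables commute up to sign.
Hence $(F\otimes G)^{\otimes n}$ is $\pm F^{\otimes n}\otimes G^{\otimes n}$ with
the variables renamed. This gives the inequality in part 2. The equality follows
from the definition of $R$ as a limit.

For part 3 fix $\epsilon>0$. There is a constant $K$ such that
$\chi(F^{\otimes j})\le K(R(F)+\epsilon)^j$ for all $j\ge 0$, and likewise for $G$.
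Expand $(F+G)^{\otimes n}$. Each of the $\binom nj$ terms with $j$ factors $F$ is
$\pm F^{\otimes j}\otimes G^{\otimes(n-j)}$ with the variables renamed. So
$\chi((F+G)^{\otimes n})\le K^2(R(F)+R(G)+2\epsilon)^n$.

Constants and linear forms are matchgate signatures. Let $\omega$ be a quadratic
form in $h$ variables. Then $\omega^{\otimes n}$ is the coefficient of $t^n$ in
$(e^{t\omega}-1)^{\otimes n}$, which has degree at most $hn$ in $t$.
By interpolation this coefficient is a linear combination of $hn+1$ values of
the polynomial. Each value is a sum of $2^n$ matchgate signatures.
Hence $\chi(\omega^{\otimes n})\le(hn+1)2^n$.
\end{proof}

\paragraph{Tensors}
A \emph{tensor with $d$ legs} is a function $T:Y_1\times\dots\times Y_d\to\C$, where
the $Y_i$ are finite sets. Take a variable $\theta_{i,y}$ for each leg $i$ and each
$y\in Y_i$. We identify $T$ with the polynomial
\[
\sum_{y_1,\dots,y_d}T(y_1,\dots,y_d)\,\theta_{1,y_1}\cdots\theta_{d,y_d},
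\]
and this defines $R(T)$. Reordering the legs changes only the overall sign.
A \emph{product function} is a tensor of the form $g_1(y_1)\cdots g_d(y_d)$.

\begin{definition}
The \emph{diagonal tensor} $D_d(Q)$ is the function $\ind{y_1=\dots=y_d}$ on
$[Q]^d$. We write $r_d(Q)=R(D_d(Q))$.
\end{definition}

Theorem~\ref{thm:rules} gives the following rules. We also use its part 3, the
subadditivity of $R$, throughout.
\begin{enumerate}
\item[(T1)] Applying a linear map to each leg does not increase $R$.
Multiplying a tensor pointwise by a product function is a special case.
\item[(T2)] If $T$ is the product of two tensors $T'$ and $T''$ on complementary
sets of legs, then $R(T)\le R(T')R(T'')$.
\item[(T3)] A tensor with one leg has $R\le1$. A tensor with two legs has $R\le2$.
\item[(T4)] A sum of $Q$ product functions on $d$ legs has $R\le r_d(Q)$, since it is
obtained from $D_d(Q)$ by a linear map on each leg.
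\end{enumerate}
In particular $1\le r_d(Q)\le Q$ and $r_2(Q)\le2$. Cutting the diagonal into
pieces gives
\begin{equation}\label{eq:pieces}
r_d(Q)\le\lceil Q/Q_0\rceil\,r_d(Q_0)\qquad\text{for all }Q,Q_0\ge1 .
\end{equation}

\section{Diagonal Tensors Have Sublinear Asymptotic Rank}\label{sec:diagonal}

We will prove the following, and derive Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:diag}
For $d=3$ and $d=4$ we have $r_d(Q)/Q\to0$ as $Q\to\infty$.
\end{theorem}

\paragraph{Theorem~\ref{thm:diag} implies Theorem~\ref{thm:main}}
Choose $Q$ of the form $2^j-1$ with $r_4(Q)<Q$.
For $x\in\{0,1\}^Q$ let $\hat x\in\{0,1\}^{4Q}$ repeat each bit of $x$ four times. Then
\[
M^{\otimes Q}=\sum_{x\in\{0,1\}^Q}\theta^{\hat x}.
\]
The Hamming code of length $Q$ partitions $\{0,1\}^Q$ into $2^Q/(Q+1)$ balls of
radius 1. Let $B_c$ be the part of the sum in which $x$ lies in the ball with
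center $c$. With the variables renamed, $B_0$ is $1+D_4(Q)$.
Each $B_c$ arises from $B_0$ by flipping the bits marked 1 in $\hat c$.
By Theorem~\ref{thm:rules},
\[
R(M)^Q=R(M^{\otimes Q})\le\frac{2^Q}{Q+1}\,\bigl(1+r_4(Q)\bigr)<2^Q .
\]
This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:diag}.

\medskip
The key is an inequality that bounds a pair of diagonal tensors in terms of
diagonal tensors with one leg fewer.

\begin{theorem}\label{thm:pair}
Let $d\in\{3,4\}$, $m\ge4$, $q\ge1$ and $N=m^q$. Then
\begin{equation}\label{eq:pair}
R\bigl(D_d(q)\otimes D_d(N)\bigr)\ \le\
16\,N\,r_{d-1}(qm^{d-1})\ +\ 288\,q\,m^{q-1}\,r_{d-1}(m).
\end{equation}
\end{theorem}

\paragraph{Theorem~\ref{thm:pair} implies Theorem~\ref{thm:diag}}
Let $\rho_d(Q)=r_d(Q)/Q$. We have $\rho_2(Q)\to0$, since $r_2(Q)\le2$.
Let $d\in\{3,4\}$ and assume that $\rho_{d-1}(Q)\to0$.
Dividing (\ref{eq:pair}) by $qN$ gives
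\[
\frac{R(D_d(q)\otimes D_d(N))}{qN}\ \le\
16\,m^{d-1}\rho_{d-1}(qm^{d-1})+288\,\rho_{d-1}(m).
\]
Given $\epsilon>0$, first choose $m$ so that the second term is at most
$\epsilon^2/2$. With $m$ fixed, choose $q$ so that the first term is at most
$\epsilon^2/2$.

Put $Q_0=qN$. The tensor $D_d(Q_0)$ is a sum of $N$ copies of $D_d(q)$ on disjoint
parts of the diagonal. It is also a sum of $q$ copies of $D_d(N)$.
Use the first description in one factor and the second in the other. Then
\[
r_d(Q_0)^2=R\bigl(D_d(Q_0)\otimes D_d(Q_0)\bigr)
\le qN\cdot R\bigl(D_d(q)\otimes D_d(N)\bigr)\le\epsilon^2Q_0^2 .
\]
By (\ref{eq:pieces}), $\limsup_{Q\to\infty}\rho_d(Q)\le\rho_d(Q_0)\le\epsilon$.
So $\rho_d(Q)\to0$. Applying this with $d=3$ and then with $d=4$ proves
Theorem~\ref{thm:diag}.

\medskip
It remains to prove Theorem~\ref{thm:pair}. We begin with a fact about addition
modulo $m$.

\paragraph{Any two of three summands determine the carry}
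Let $B=\{-1,0,1\}\subseteq\Z_m$. We regard an element $s\in B$ also as an integer.

\begin{theorem}\label{thm:carry}
Let $m\ge4$. There are functions $g_1,g_2,g_3:\Z_m^2\to\Z$ such that
\[
s^2=g_1(y,w)+g_2(x,w)+g_3(x,y)
\]
whenever $x,y,w\in\Z_m\setminus B$, $s\in B$ and $x+y+w\equiv s\pmod m$.
\end{theorem}
\begin{proof}
Represent residues by $0,\dots,m-1$, so that $2\le x,y,w\le m-2$.
Write $x+y+w=\kappa m+s$ in the integers.
Since $1\le w-s\le m-1$, we have $(\kappa-1)m<x+y<\kappa m$.
Thus $\kappa=\kappa(x,y)$, where $\kappa(x,y)=\lceil(x+y)/m\rceil$.
By symmetry also $\kappa=\kappa(y,w)=\kappa(x,w)$.
Expanding $s^2=(x+y+w-\kappa m)^2$ shows that we can take
\begin{align*}
g_1(y,w)&=y^2+2yw-2my\,\kappa(y,w),\\
g_2(x,w)&=w^2+2xw-2mw\,\kappa(x,w),\\
g_3(x,y)&=x^2+2xy-2mx\,\kappa(x,y)+m^2\kappa(x,y)^2.\qedhere
\end{align*}
\end{proof}

For $y=(y_1,\dots,y_d)\in\Z_m^d$ put $w=y_3+\dots+y_d$, and define
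\[
f_1(y)=g_1(y_2,w),\qquad f_2(y)=g_2(y_1,w),\qquad f_3(y)=g_3(y_1,y_2).
\]
Note that $f_i$ does not depend on $y_i$. Let $f=f_1+f_2+f_3$.
For $s\in B$ define the \emph{error tensor}
\begin{equation}\label{eq:error}
h_s(y)=\ind{y_1+\dots+y_d\equiv s}\,\bigl(s^2-f(y)\bigr).
\end{equation}
Let $\zeta$ be a primitive $m$-th root of unity.

\medskip\noindent
{\bf Claim:} $R(h_s)\le18\,r_{d-1}(m)$.

\begin{proof}
When $y_1+y_2+w\equiv s$, the value $s^2-f(y)$ is a function of $(y_1,y_2)$ alone.
By Theorem~\ref{thm:carry} it vanishes unless one of $y_1,y_2,w$ lies in $B$.
So $h_s$ is a sum of nine parts, three for each $b\in B$:
\[
\text{(i) } y_1=b;\qquad
\text{(ii) } y_2=b,\ y_1\notin B;\qquad
\text{(iii) } w=b,\ y_1\notin B,\ y_2\notin B.
\]
Part (i) has the form
\[
\ind{y_1=b}\cdot g(y_2)\,\ind{y_2+\dots+y_d\equiv s-b}
\]
for some function $g$. The last indicator equals
$\frac1m\sum_{z\in\Z_m}\zeta^{z(y_2+\dots+y_d-s+b)}$, a sum of $m$ product functions on
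$d-1$ legs. By (T1)--(T4), part (i) has $R\le r_{d-1}(m)$.
Part (ii) is the same with legs 1 and 2 exchanged.
Part (iii) is a function of $(y_1,y_2)$ times $\ind{y_3+\dots+y_d\equiv b}$.
As $d\le4$, each factor has at most two legs, so part (iii) has $R\le4$.
Altogether $R(h_s)\le6\,r_{d-1}(m)+12\le18\,r_{d-1}(m)$.
\end{proof}

\paragraph{Preprocessing}
We first put the two tensors of Theorem~\ref{thm:pair} in a convenient form.
Let $v=(v_1,\dots,v_d)$ with each $v_i\in\Z_m^q$, and let
\[
T(v)=\ind{v_1+\dots+v_d=0}=\frac1N\sum_{z\in\Z_m^q}\ \prod_{i=1}^d\zeta^{z\cdot v_i}.
\]
The inverse Fourier transform on each leg turns $T$ into a nonzero multiple of
$D_d(N)$. By (T1) it is enough to bound $R(D_d(q)\otimes T)$.
We write $v^j=(v_{1j},\dots,v_{dj})\in\Z_m^d$ for the list of $j$-th coordinates of
the $d$ legs.

Let $x_1,\dots,x_d\in[q]$ be the legs of $D_d(q)$.
For a function $F(a,b,v)$ with $a,b\in[q]$, define a tensor with $2d$ legs by
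\[
\langle F\rangle(x_1,\dots,x_d,v)=\ind{x_1=x_2}\,\ind{x_3=x_d}\,F(x_1,x_3,v).
\]
This is linear in $F$, and $D_d(q)\otimes T=\langle\,\ind{a=b}\,T(v)\,\rangle$.
If $F$ factors, then $\langle F\rangle$ is the product of a tensor on $x_1,x_2$, a
tensor on the remaining one or two legs $x_i$, and a tensor on $v$.
By (T2) and (T3),
\begin{equation}\label{eq:factor}
F(a,b,v)=\varphi(a)\,\psi(b)\,H(v)\quad\Longrightarrow\quad R(\langle F\rangle)\le4R(H).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We merge the two conditions $a=b$ and $v_1+\dots+v_d=0$ into one weaker condition,
\[
S(a,b,v)=\ind{v_1+\dots+v_d=e_a-e_b},
\]
where $e_a,e_b$ are unit vectors of $\Z_m^q$.
Put $s_j=\ind{a=j}-\ind{b=j}\in B$.
Then $\sum_j s_j^2$ is 0 if $a=b$, and is 2 otherwise. Hence
\[
\ind{a=b}\,T(v)=S(a,b,v)\Bigl(1-\frac12\sum_{j=1}^qs_j^2\Bigr).
\]
Wherever $S\ne0$, the entries of $v^j$ add up to $s_j$ modulo $m$. There
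(\ref{eq:error}) gives $s_j^2=f(v^j)+h_{s_j}(v^j)$. So
\begin{equation}\label{eq:split}
\ind{a=b}\,T(v)=F_0-\frac12\sum_{j=1}^qF_j,
\end{equation}
where
\[
F_0=S\cdot W,\qquad W(v)=1-\frac12\sum_{j=1}^qf(v^j),\qquad
F_j=S\cdot h_{s_j}(v^j)\quad(1\le j\le q).
\]
We bound the main term $F_0$ and the error terms $F_j$ separately.

Consider $F_0$. Fix $i\in\{1,2,3\}$. The function $\sum_jf_i(v^j)$ does not depend
on the leg $v_i$. On the other $d-1$ legs, each $f_i(v^j)$ is a sum of at most
$m^{d-1}$ product functions, one for each list of values of the $j$-th coordinates.
By (T2)--(T4), $\sum_jf_i(v^j)$ has $R\le r_{d-1}(qm^{d-1})$. The constant tensor 1
is a product function, so
\[
R(W)\le1+3\,r_{d-1}(qm^{d-1})\le4\,r_{d-1}(qm^{d-1}).
\]
Expanding $S$ in characters gives
\[
F_0=\frac1N\sum_{z\in\Z_m^q}\zeta^{-z_a}\,\zeta^{z_b}\,
\Bigl(W(v)\prod_{i=1}^d\zeta^{z\cdot v_i}\Bigr).
\]
Each of the $N$ summands factors as in (\ref{eq:factor}). By (T1) the tensor in
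parentheses has $R\le R(W)$. Therefore
\begin{equation}\label{eq:mainterm}
R(\langle F_0\rangle)\le16\,N\,r_{d-1}(qm^{d-1}).
\end{equation}

Now consider $F_j$ for $j\ge1$. The factor $h_{s_j}(v^j)$ already contains the
condition that $S$ imposes on coordinate $j$. So only the other $q-1$ coordinates
need to be expanded in characters:
\[
F_j=\frac1{m^{q-1}}\sum_{z\in\Z_m^q:\ z_j=0}\zeta^{-z_a}\,\zeta^{z_b}\,
\Bigl(h_{s_j}(v^j)\prod_{i=1}^d\zeta^{z\cdot v_i}\Bigr).
\]
Divide the pairs $(a,b)$ into four rectangles, according to whether $a=j$ and
whether $b=j$. On each rectangle $s_j$ is a constant $s$, and the indicator of the
rectangle is a function of $a$ times a function of $b$.
So $F_j$ is a sum of $4m^{q-1}$ functions that factor as in (\ref{eq:factor}), each with
\[
H(v)=h_s(v^j)\prod_{i=1}^d\zeta^{z\cdot v_i}
\]
for some $s$ and $z$. This $H$ is obtained from $h_s$ by a linear map on each leg,
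namely the map that sends a function $g$ on $\Z_m$ to the function
$u\mapsto g(u_j)\zeta^{z\cdot u}$ on $\Z_m^q$. By (T1) and the Claim,
$R(H)\le18\,r_{d-1}(m)$. Therefore
\begin{equation}\label{eq:errorterm}
R(\langle F_j\rangle)\le4m^{q-1}\cdot4\cdot18\,r_{d-1}(m)=288\,m^{q-1}\,r_{d-1}(m).
\end{equation}
Inequality (\ref{eq:pair}) follows from (\ref{eq:split}), (\ref{eq:mainterm}) and
(\ref{eq:errorterm}) by subadditivity.
\end{proof}

This completes the proofs of Theorems~\ref{thm:diag} and~\ref{thm:main}.

\section{Crossings and Other Gates of Arity 4}\label{sec:algorithms}

We first recall that $M$ is as hard as any signature of arity 4 that obeys the
Parity Condition. Related statements about magic states appear in~\cite{hjksy}.

\begin{theorem}\label{thm:universal}
Let $\Gamma$ have arity 4 and obey the Parity Condition. There is a matchgate $H$
with 8 external nodes such that joining the first four of them to $M$ produces
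$\Gamma$. Consequently, for any such signatures $\Gamma_1,\dots,\Gamma_k$,
\[
\chi(\Gamma_1\otimes\dots\otimes\Gamma_k)\le\chi(M^{\otimes k})=O((2-\delta)^k).
\]
\end{theorem}
\begin{proof}
We may assume $\Gamma\ne0$. Bit flips can be absorbed into $H$, so we may also
assume $c=\Gamma^{0000}\ne0$. Then $\Gamma$ has only terms of even degree.
Let $\omega$ be the quadratic part of $\Gamma/c$, and let
$\Omega=\theta_1\theta_2\theta_3\theta_4$.
The polynomials $\Gamma/c$ and $e^\omega$ differ by a multiple $t\Omega$.
Since $\Omega e^\omega=\Omega$, we have $\Gamma=c(1+t\Omega)e^\omega$. Put
\[
H=c\,\exp\bigl(\omega+t\eta_1\theta_1+\eta_2\theta_2+\eta_3\theta_3+\eta_4\theta_4\bigr),
\]
with the variables in the order
$\eta_4,\eta_3,\eta_2,\eta_1,\theta_1,\theta_2,\theta_3,\theta_4$.
This is a matchgate signature. Its part free of the $\eta_i$ is $ce^\omega$, and its
coefficient of $\eta_4\eta_3\eta_2\eta_1$ is $ct\,\Omega e^\omega$.
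Joining $H$ to $M$ adds these two, which gives $\Gamma$.

For the last statement, join the matchgates $H_1,\dots,H_k$ to each summand in a
decomposition of $M^{\otimes k}$. Each summand remains a matchgate.
\end{proof}

In a signature grid the $k$ gates may be far apart, while
Theorem~\ref{thm:main} needs them side by side. The crossover $X$ lets us move them.

\begin{theorem}\label{thm:algorithm}
There is an absolute constant $\delta>0$ with the following property.
Take a planar signature grid of size $n$ in which $k$ vertices carry signatures of
arity 4 obeying the Parity Condition, and all other vertices carry given matchgates.
Its value can be computed with $(2-\delta)^kn^{O(1)}$ arithmetic operations.
For rational inputs the same bound holds for the running time.
\end{theorem}
\begin{proof}
The value is multiplicative over components, so assume the grid is connected.
By Theorem~\ref{thm:universal} we may assume that the $k$ special vertices all
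carry $M$.

Fix a circle around the grid. Join the special vertices to the circle by disjoint
arcs that avoid all other vertices and cross each edge at most once.
Such arcs are obtained by running in parallel along a spanning tree of the dual
graph, rooted at the outer face.
Drag each special vertex along its arc, so that its four edges follow as a
bundle. Place a crossover $X$ at each new crossing. There are $O(kn)$ of them.
In any nonzero term of $\Holant$, the four edges of a bundle have a common value $x$.
When the bundle passes over an edge of value $y$, the four crossovers
contribute $(-1)^{4xy}=1$. So the value of the grid is unchanged.

The copies of $M$ now lie side by side on the circle.
By Theorem~\ref{thm:main} there is a fixed $k_0$ with
$r=\chi(M^{\otimes k_0})<2^{k_0}$. Define $\delta$ by $(2-\delta)^{k_0}=r$.
Merge consecutive copies of $M$ in groups of $k_0$, and expand each group as a sum of
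$r$ matchgates. Expand each of the fewer than $k_0$ remaining copies as a sum of two.
By linearity, the value is the sum of the values of at most $2^{k_0}(2-\delta)^k$
planar grids of matchgates, each of size $n^{O(1)}$.
Kasteleyn's algorithm evaluates each of them.

By Theorem~\ref{thm:mgi}, the decompositions of $M^{\otimes k_0}$ into $r$ summands
are the solutions of a polynomial system with integer coefficients.
So one of them has algebraic entries. For rational inputs, all weights then lie in
one fixed number field, and each evaluation takes polynomial time.
\end{proof}

\paragraph{Perfect matchings}
Let $G$ be a graph of size $n$ with rational weights, given with a drawing that has
$k$ crossings. Put the signature $\theta_1+\dots+\theta_j$ on each vertex of degree
$j$, the signature $1+w\theta_1\theta_2$ on each edge of weight $w$, and $\Swap$ on
each crossing. The first two kinds are matchgate signatures, and the value of the
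grid is $\PerfMatch(G)$. Hence $\PerfMatch(G)$ can be computed in time
$(2-\delta)^kn^{O(1)}$.

\paragraph{Quantum circuits}
Consider a circuit of size $n$ on a line of qubits, in which every gate acts on two
neighboring qubits and preserves parity. Suppose all but $k$ of the gates are
matchgates. The others may be swap gates, controlled-phase gates, or any other gates
of this kind. The circuit diagram is a planar signature grid.
The computational basis states at its ends are the unary matchgate signatures $1$
and $\theta$. Hence any amplitude $\langle y|U|x\rangle$ can be computed exactly with
$(2-\delta)^kn^{O(1)}$ arithmetic operations.

\section{Conclusion}\label{sec:conclusion}
The Matchgate Identities decide when one matchgate suffices. For sums of
matchgates, we have shown that expanding gate by gate is not optimal, already for the
crossing. Together with the lower bounds of~\cite{rs26,wwll},
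Theorem~\ref{thm:main} places $R(M)$ strictly between 1 and 2.

Its value remains open. Our argument is effective, but it applies
Theorem~\ref{thm:pair} twice, with $N$ exponential in $q$ each time, and the
resulting $1/\delta$ is a tower of several exponentials.
It would be useful to find a small $k$ with $\chi(M^{\otimes k})<2^k$.
It is also open whether the equality signature of arity 6 has asymptotic rank
below 2. The proof stops at arity 4 because (\ref{eq:factor}) divides the small
diagonal tensor into two parts with at most two legs each.

\begin{thebibliography}{99}
\small

\bibitem{bini}
D.~Bini.
Relations between exact and approximate bilinear algorithms. Applications.
\emph{Calcolo} 17, 1980.

\bibitem{bravyi}
S.~Bravyi.
Contraction of matchgate tensor networks on non-planar graphs.
\emph{Contemporary Mathematics} 482, 2009.

\bibitem{caifu}
J.-Y. Cai and Z.~Fu.
Holographic algorithm with matchgates is universal for planar \#CSP over Boolean
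domain. \emph{SIAM J. Comput.} 51, 2022.

\bibitem{caigorenstein}
J.-Y. Cai and A.~Gorenstein.
Matchgates revisited. arXiv:1303.6729, 2013.

\bibitem{chevalley}
C.~Chevalley.
\emph{The Algebraic Theory of Spinors}. Columbia University Press, 1954.

\bibitem{coppersmithwinograd}
D.~Coppersmith and S.~Winograd.
On the asymptotic complexity of matrix multiplication.
\emph{SIAM J. Comput.} 11, 1982.

\bibitem{clp}
E.~Croot, V.~F. Lev and P.~P. Pach.
Progression-free sets in $\Z_4^n$ are exponentially small.
\emph{Ann. of Math.} 185, 2017.

\bibitem{cudbystrelchuk}
J.~Cudby and S.~Strelchuk.
Gaussian decomposition of magic states for matchgate computations.
arXiv:2307.12654, 2023.

\bibitem{curticapeanxia}
R.~Curticapean and M.~Xia.
Parameterizing the permanent: genus, apices, minors, evaluation mod $2^k$.
In \emph{FOCS}, 2015.

\bibitem{diaskoenig}
B.~Dias and R.~Koenig.
Classical simulation of non-Gaussian fermionic circuits.
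\emph{Quantum} 8, 2024.

\bibitem{hjksy}
M.~Hebenstreit, R.~Jozsa, B.~Kraus, S.~Strelchuk and M.~Yoganathan.
All pure fermionic non-Gaussian states are magic states for matchgate computations.
\emph{Phys. Rev. Lett.} 123, 2019.

\bibitem{hrubes}
P.~Hrube\v{s}.
A subquadratic upper bound on sum-of-squares composition formulas.
In \emph{CCC}, 2024.

\bibitem{jozsamiyake}
R.~Jozsa and A.~Miyake.
Matchgates and classical simulation of quantum circuits.
\emph{Proc. R. Soc. A} 464, 2008.

\bibitem{kasteleyn67}
P.~W. Kasteleyn.
Graph theory and crystal physics.
In \emph{Graph Theory and Theoretical Physics}, Academic Press, 1967.

\bibitem{rs24}
O.~Reardon-Smith.
The fermionic linear optical extent is multiplicative for 4 qubit parity
eigenstates. arXiv:2407.20934, 2024.

\bibitem{rs26}
O.~Reardon-Smith.
Exponential lower bounds on the fermionic Gaussian rank of magic states and the
bosonic coherent state rank of Fock states. arXiv:2610.03699, 2026.

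\bibitem{rok}
O.~Reardon-Smith, M.~Oszmaniec and K.~Korzekwa.
Improved simulation of quantum circuits dominated by free fermionic operations.
\emph{Quantum} 8, 2024.

\bibitem{strassen}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.} 384, 1988.

\bibitem{valiant02a}
L.~G. Valiant.
Quantum circuits that can be simulated classically in polynomial time.
\emph{SIAM J. Comput.} 31, 2002.

\bibitem{valiant08}
L.~G. Valiant.
Holographic algorithms. \emph{SIAM J. Comput.} 37, 2008.

\bibitem{wwll}
F.~Wei, K.-W. Wu, Z.~Liu and Z.-W. Liu.
Robust exponential lower bounds for fermionic and bosonic Gaussian ranks.
arXiv:2610.02172, 2026.

\end{thebibliography}

\end{document}
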